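\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\done}{$\Box$}
\newcommand{\PP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Br}{\operatorname{Br}}
\begin{document}
\title{The L\"uroth Problem for Hurwitz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we show that a unirational Hurwitz space need not be rational, or
even stably rational. The examples are irreducible spaces defined by
ramification data alone. They parametrize covers $\PP^1\rightarrow\PP^1$ with
full symmetric monodromy, which can be taken to be polynomials.

Let $a=(a_1,\ldots,a_8)$ be non-zero integers with sum zero. Denote by $\HH_a$
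the space of rational functions, up to change of variable, with eight labelled
zeros and poles of orders $a_1,\ldots,a_8$, a point of ramification index 4
over $1$, and three further simple branch points. When the $a_j$ are distinct
the labels carry no information. We prove the following.\\

(1) The space $\HH_a$ is always an irreducible unirational threefold. If the
$a_j$ have no common factor, then the covers which it parametrizes have full
symmetric monodromy.\\

(2) Suppose that modulo some prime $\ell\geq 7$ the vector $a$ is a non-zero
multiple of a permutation of
$$(1,1,1,2,-1,-1,-1,-2).$$
Then $\HH_a$ is not stably rational. For instance, the Hurwitz space of degree
50 polynomials with ramification
$$(50),\quad (15,13,8,6,5,2,1),\quad (4,1^{46})$$
and three simple branch points is unirational but not stably rational. There is
also an example of degree 17 which is unirational over $\Q$.\\

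(3) For all $a$ outside a hypersurface, $\HH_a$ is not rational.

\medskip

Earlier work on parametrizing Hurwitz spaces has concentrated on
unirationality. For simply branched covers of degree at most 5 this is classical
(\cite{AC}). Related constructions are surveyed in \cite{Verra}, and recent ones
for strata of differentials are in \cite{CR}. Parametrizations over $\Q$ are of
interest in the inverse Galois problem (\cite{FV}). It is natural to ask whether
a parametrization, when it exists, can be chosen generically one-to-one. For
abelian covers the components of Hurwitz spaces are birational to quotients of
$(\PP^1)^r$ by groups of permutations, and the question becomes Noether's
problem (cf.\ \cite{Sa}). For covers with symmetric monodromy we know of no
earlier example of a Hurwitz space which is unirational and irrational. The
closest analogue that we know is a moduli space of abelian surfaces, shown by
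Gross and Popescu \cite{GP} to be birational to a smooth cubic threefold.

Our starting point is that $\HH_a$ is an open set in an intersection $X_a$ of a
quadric and a cubic in $\PP^5$, whose equations have the multiplicities $a_j$ as
{\it coefficients}. Zero-dimensional systems of the same shape are familiar from
the theory of plane trees (\cite{Ko}, \cite{LZ}). Intersections of a quadric and
a cubic were shown to be unirational by Enriques \cite{En}, and we use his
construction (Theorem \ref{unirational}). Beauville \cite{Be} proved that $X_a$
is irrational when $a=(1,\ldots,1,-7)$, and (3) is a short deduction from his
theorem.

The main result is (2). Hassett and Tschinkel \cite{HT} proved that a very
general intersection of a quadric and a cubic in $\PP^5$ is not stably rational.
This says nothing about Hurwitz spaces, since there are only countably many of
them. However, distinct multiplicities can become equal modulo a prime. We
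exhibit one vector $b$ for which $X_b$ carries a non-zero unramified Brauer
class (Theorem \ref{brauer}). We then apply the specialization method of Voisin
\cite{Vo}, in the mixed characteristic form due to Colliot-Th\'el\`ene and
Pirutka \cite{CTP}. The Brauer class is an obstruction of the type found by
Artin and Mumford \cite{AM}, and we show that it is unramified by the method of
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. The triangle and inscribed conic
which occur in the calculation also occur in \cite{HPT}.

Our method does not apply to the spaces of simply branched covers of higher
genus. The appendix contains the analysis of the singularities of $X_a$,
together with the facts about Brauer groups that we need.

\section{Definitions and basic properties}
\subsection{Conventions and notation}
All fields have characteristic different from 2 and 3. Hurwitz spaces are taken
over $\C$. A variety $X$ is {\it stably rational} if $X\times\PP^n$ is rational
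for some $n$. It is {\it retract rational} if the identity map of a dense open
set of $X$ factors through an open set of an affine space. Stably rational
varieties are retract rational, and both properties are stable birational
invariants.

Given non-trivial partitions $\mu_1,\ldots,\mu_r$ of $N$, the Hurwitz space
$H(\mu_1,\ldots,\mu_r)$ parametrizes connected degree $N$ covers of $\PP^1$ with
$r$ branch points of these ramification types. Branch points of the same type
are not ordered. This space is a finite unramified cover of a configuration
space of $r$ points, so it is smooth of dimension $r$ (cf.\ \cite{Fu},
\cite{FV}).

\subsection{The threefolds $X_a$}
Let $k$ be a field, and let $a_1,\ldots,a_8$ be non-zero elements of $k$ with
sum zero. For $y,z\in k^8$ set
$$p_m(z)=\sum_j a_jz_j^m,\qquad \langle y,z\rangle=\sum_j a_jy_jz_j.$$
The vector $\one=(1,\ldots,1)$ is isotropic, and $p_1=0$ is the equation of
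$\one^\perp$. Thus $p_2$ induces a non-degenerate quadratic form on the
6-dimensional space $W=\one^\perp/k\one$. On $\one^\perp$ we have
$p_3(z+t\one)=p_3(z)+3tp_2(z)$, so the following definition makes sense.

\begin{defn}
Let $X_a\subset\PP(W)=\PP^5$ be the subscheme defined by $p_2=p_3=0$.
\end{defn}

Equivalently, we may set $z_8=0$ and define $X_a$ by the equations
$p_1=p_2=p_3=0$ in $\PP^6$. By Proposition \ref{nodes} of the appendix, $X_a$ is
a geometrically integral complete intersection of dimension 3, with at worst
ordinary double points. It is smooth if no non-empty proper subset of the $a_j$
has sum zero.

\begin{lemma}\label{nonzero}
Neither $p_4$ nor any $z_i-z_j$ with $i\neq j$ vanishes identically on $X_a$.
\end{lemma}
Proof. The function $z_i-z_j$ is a non-zero linear form on $W$, and the ideal of
$X_a$ contains no linear form. The points with at most three distinct
coordinates form a set of dimension at most 1. At any other point the Jacobian
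matrix $(ma_jz_j^{m-1})$ of $p_1,\ldots,p_4$ has rank 4, by Vandermonde's
determinant. Hence $p_4=0$ cuts out a subset of $X_a$ of dimension at most 2.
\done

\subsection{Hurwitz spaces}
Now let the $a_j$ be non-zero integers with sum zero, and let $N$ be the sum of
the positive ones.

\begin{defn}
Let $\HH_a$ be the space of isomorphism classes of maps
$f:\PP^1\rightarrow\PP^1$ together with distinct points $z_1,\ldots,z_8$ of the
source, such that

(i) the divisor of $f$ is $\sum a_j[z_j]$;

(ii) there is exactly one ramification point over $1$, and it has index 4;

(iii) there are exactly three branch points outside $\{0,1,\infty\}$, and they
are simple.
\end{defn}

Isomorphisms act on the source only. The three branch points in (iii) make
$\HH_a$ a finite unramified cover of the space of 3-element subsets of
$\C-\{0,1\}$.

\begin{prop}\label{model}
The space $\HH_a$ is isomorphic to a dense open set in $X_a$. In particular, it
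is non-empty and irreducible.
\end{prop}
Proof. Given a point of $\HH_a$, choose a coordinate $x$ on the source such that
the ramification point in (ii) is $x=\infty$. Then
$$f(x)=\prod_j(x-z_j)^{a_j},$$
and $z=(z_1,\ldots,z_8)$ is well defined up to translation and scaling. Near
$x=\infty$ we have
$$\log f=-\sum_{m\geq1}\frac{p_m(z)}{m\,x^m}.$$
Thus $f$ has ramification index 4 at $\infty$ if and only if $p_1=p_2=p_3=0$ and
$p_4\neq0$.

Let $U\subset X_a$ be the open set where the $z_j$ are distinct and $p_4\neq0$.
It is dense by Lemma \ref{nonzero}. For $z\in U$ we have
$$\frac{f'}{f}=\sum_j\frac{a_j}{x-z_j}=\frac{\Pi(x)}{\prod_j(x-z_j)},$$
where $\Pi$ is a cubic polynomial with leading coefficient $p_4(z)$ which does
not vanish at any $z_j$. The values of $f$ at the roots of $\Pi$ define a
morphism $\lambda:U\rightarrow\mbox{Sym}^3(\C^*)$. There are only finitely many
covers of $\PP^1$ with given degree and branch locus, so $\lambda$ has finite
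fibers. Since $\dim U=3$, it is dominant. The open set $U'\subset U$ where the
three values are distinct and different from 1 is therefore dense.

The family of functions $f$ over $U'$ gives a morphism $U'\rightarrow\HH_a$,
which is bijective by the first paragraph. Since $\HH_a$ is smooth, it is an
isomorphism. \done

\medskip

Let $\mu$ be the partition of $N$ formed by the positive $a_j$, and let $\nu$ be
the partition formed by the absolute values of the negative $a_j$.

\begin{cor}\label{classical}
If the $a_j$ are distinct and $\mu\neq\nu$, then
$$H\big(\mu,\nu,(4,1^{N-4}),(2,1^{N-2}),(2,1^{N-2}),(2,1^{N-2})\big)
\simeq PGL_2\times\HH_a.$$
\end{cor}
Proof. The total ramification of such a cover is $(2N-8)+3+3=2N-2$, so its
source has genus 0. Each of the first three partitions occurs only once in the
list. Hence a unique element of $PGL_2$ moves the corresponding branch points to
$0$, $\infty$ and $1$. The zeros and poles are then labelled by their orders.
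\done

\subsection{Monodromy}
\begin{prop}\label{monodromy}
If the $a_j$ have no common factor, then every $f$ in $\HH_a$ has monodromy
group $S_N$.
\end{prop}
Proof. The group contains a transposition, so it suffices to show that it is
primitive. If it is not, then $f=g\circ h$ for rational functions $g$, $h$ of
degree at least 2.

If $g$ is branched only over $0$ and $\infty$, then it is a power map in a
suitable coordinate, and $\deg g$ divides every $a_j$. So $g$ has a critical
point $y$ with $g(y)\neq0,\infty$. Every point of $h^{-1}(y)$ is a ramification
point of $f$ over $g(y)$. By (ii) and (iii) there is only one such point, and
its index is at most 4. It follows that $\deg h=2$, that $y$ is a simple
critical point, and that $g(y)=1$. By (ii), $g$ has no other critical point
outside its zeros and poles. The Riemann-Hurwitz formula now shows that $g$ has
three zeros and poles in all. Then $f$ has at most six, a contradiction. \done

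\section{Unirationality}
\subsection{Tangent sections}
\begin{thm}\label{unirational}
The space $\HH_a$ is unirational.
\end{thm}

The construction is that of Enriques \cite{En}. We give the argument in full
because $X_a$ is not general, and may be singular. Write $X=X_a$, and let
$X^0\subset X$ be the set of points at which $p_4\neq0$ and which lie on no line
contained in $X$. By Proposition \ref{nodes}, $p_4$ vanishes at the singular
points, so $X$ is smooth along $X^0$.

\begin{lemma}\label{lines}
The set $X^0$ is open and dense.
\end{lemma}
Proof. The union of the lines in $X$ is closed. By Lemma \ref{nonzero}, it
suffices to show that no irreducible family of lines covers $X$. If every line
of such a family met the singular locus, then $X$ would be a cone with vertex a
singular point. This is impossible, since $X$ has degree 6 and its singular
points have multiplicity 2. A general line $L$ of the family therefore lies in
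the smooth locus. By generic smoothness its normal bundle is generically
generated by global sections, and so has degree at least 0. But
$K_X={\cal O}_X(-1)$, so this degree is $-K_X\cdot L-2=-1$. \done

\medskip

Let $x=[z]\in X^0$, and write $z^2$ for the vector with coordinates $z_j^2$. The
embedded tangent space to $X$ at $x$ is $\PP(T)\simeq\PP^3$, where
$T=\{\one,z,z^2\}^\perp/k\one$. The space $T/kz$ is the orthogonal complement of
$z^2$ in the non-degenerate 4-dimensional quadratic space
$$W_x=\{\one,z\}^\perp/(k\one+kz).$$
Since $\langle z^2,z^2\rangle=p_4(z)\neq0$, the form $p_2$ defines a smooth
conic $C_x\subset\PP(T/kz)$. Let $\Gamma_x$ be the scheme-theoretic intersection
$X\cap\PP(T)$.

\begin{lemma}\label{tangent}
The scheme $\Gamma_x$ is an integral curve whose Zariski tangent space at $x$
has dimension 3. Projection from $x$ identifies $\Gamma_x-\{x\}$ with an open
set in $C_x$.
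\end{lemma}
Proof. Choose coordinates $(t:y_1:y_2:y_3)$ on $\PP(T)$ with $x=(1:0:0:0)$. The
equations of $\Gamma_x$ have the form
$$q(y)=0,\qquad t\,g_2(y)+g_3(y)=0,$$
where $q$ defines $C_x$ and $g_i$ is homogeneous of degree $i$. Both equations
are singular at $x$, which gives the assertion on the tangent space.

A common zero of $q$, $g_2$ and $g_3$ in $\PP^2$ would give a line in $X$
through $x$. Hence $g_2$ does not vanish on $\Gamma_x-\{x\}$, and this scheme is
isomorphic to the open set $g_2\neq0$ in $C_x$. Thus $\Gamma_x$ is a complete
intersection curve which is irreducible and generically reduced. Being
Cohen-Macaulay, it is reduced. \done

\medskip

Proof of Theorem \ref{unirational}. Let $V\neq X$ be a closed unirational
subvariety of $X$ which meets $X^0$. A point of $X^0$ is an example. We will
construct a closed unirational subvariety $V'$ which strictly contains $V$. By
induction on dimension, this proves the theorem.

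Set $V^0=V\cap X^0$, and let $Z$ be the set of pairs $(x,x')$ with $x\in V^0$
and $x'\in\Gamma_x-\{x\}$. By Lemma \ref{tangent}, $Z$ is open in a smooth conic
bundle over $V^0$. Let $\eta$ be the generic point of $V$. The quadratic space
$W$ is hyperbolic, so $W_\eta$ is hyperbolic over $\C(V)$ by Witt cancellation.
Every 3-dimensional subspace of $W_\eta$ meets a totally isotropic plane, so
$C_\eta$ has a rational point. Therefore $Z$ is birational to $V\times\PP^1$.

Let $V'$ be the closure of the image of $Z$ under the second projection. It is
unirational, and it contains $\Gamma_x$ for each $x\in V^0$. In particular it
contains $V$. If $x\in V^0$ is a smooth point of $V$, then the tangent space to
the reduced curve $\Gamma_x$ at $x$ is larger than that of $V$. Hence
$\Gamma_x\not\subset V$, and $V'\neq V$. \done

\subsection{Conic bundles}\label{conics}
Suppose that
$$a=(c_1,c_2,c_3,c_4,-c_1,-c_2,-c_3,-c_4),$$
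where the $c_i$ are non-zero elements of a field $k$. Introduce new coordinates
by
$$z_i=v_i+w_i/c_i,\qquad z_{i+4}=v_i-w_i/c_i\qquad(1\leq i\leq4).$$
Then
$$p_1=2\sum w_i,\qquad p_2=4\sum w_iv_i,\qquad
p_3=6\sum w_iv_i^2+2\sum w_i^3/c_i^2.$$
Translate so that $v_4=0$. Set $e=w_1+w_2+w_3$, so that $w_4=-e$. The equations
of $X_a$ in $\PP^5$ become
\begin{equation}\label{eqs}
\sum_{i=1}^3w_iv_i=0,\qquad 4\sum_{i=1}^3w_iv_i^2+K_c=0,
\end{equation}
where $K_c$ is the non-zero cubic form
$$K_c=\frac43\left(\frac{w_1^3}{c_1^2}+\frac{w_2^3}{c_2^2}
+\frac{w_3^3}{c_3^2}-\frac{e^3}{c_4^2}\right).$$

Set $w_3=1$, and let $F=k(w_1,w_2)$ be the function field of $\PP^2$. We write
$[A_1,\ldots,A_n]$ for the diagonal quadratic form with coefficients $A_i$. The
first equation of (\ref{eqs}) defines the orthogonal complement of the vector
$(1,1,1)$ for the form $[w_1,w_2,w_3]$. Let $\phi$ be the restriction of the
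form to this plane. Since the form takes the value $e$ on $(1,1,1)$, we have
\begin{equation}\label{split}
\phi\perp[e]\simeq[w_1,w_2,w_3].
\end{equation}
In particular, $\phi$ is non-degenerate, and its determinant modulo squares is
$$\delta=e\,w_1w_2w_3.$$
By the second equation of (\ref{eqs}), $k(X_a)=F(C)$, where $C$ is the smooth
conic over $F$ defined by $\phi\perp[K_c]$.

\begin{prop}\label{overQ}
If $a=(c,-c)$ with $c_1,\ldots,c_4$ non-zero integers, then $X_a$ is unirational
over $\Q$.
\end{prop}
Proof. Take $k=\Q$ and $F'=F(\sqrt{-\delta})$. The form $\phi$ is isotropic over
$F'$, so $F'(C)$ is purely transcendental over $F'$. With $y_i=1/w_i$ we have
$\delta=(y_1y_2+y_1+y_2)/(y_1y_2)^2$. Thus $F'=\Q(y_1,y_2,s)$, where
$s^2+y_1y_2+y_1+y_2=0$. This equation is linear in $y_2$, so $F'=\Q(y_1,s)$.
Hence $\Q(X_a)$ is a subfield of the purely transcendental extension $F'(C)$ of
$\Q$. \done

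\section{An unramified Brauer class}
In this section $k$ is an algebraically closed field of characteristic 0 or at
least 7, and
$$b=(1,1,1,2,-1,-1,-1,-2).$$
Let $\tilde X_b$ be the blow-up of the singular points of $X_b$. It is smooth
and projective.

\begin{thm}\label{brauer}
The quaternion class $\beta=(w_1w_2,w_1w_3)\in\Br(F)$ pulls back to a non-zero
element of $\Br(\tilde X_b)$.
\end{thm}

{\bf Remark.} A form of even degree in $w_1,w_2,w_3$ determines an element of
$F^*/F^{*2}$, which does not depend on the linear form used to dehomogenize it.
We use such forms as the entries of symbols.

\medskip

We keep the notation of Section \ref{conics}, with $c=(1,1,1,2)$. Write $K=K_c$,
so that
$$3K=4(w_1^3+w_2^3+w_3^3)-e^3.$$
Let
$$D=w_1^2+w_2^2+w_3^2-2(w_1w_2+w_1w_3+w_2w_3).$$
If $e_2$ is the second elementary symmetric function of the $w_i$, then
$D=e^2-4e_2$ and $w_1^3+w_2^3+w_3^3=e^3-3ee_2+3w_1w_2w_3$. Therefore
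\begin{equation}\label{key}
K=eD+4w_1w_2w_3.
\end{equation}
The conic $D=0$ is smooth. On the line $w_1=0$ we have $D=(w_2-w_3)^2$, and
similarly on the other two coordinate lines. Thus the conic is tangent to these
lines at the points
$$P_1=(0:1:1),\qquad P_2=(1:0:1),\qquad P_3=(1:1:0).$$
Let $E\subset\PP^2$ be the cubic curve $K=0$.

\begin{lemma}\label{cubic}
The curve $E$ is smooth, and the class of $D$ in $k(E)^*/k(E)^{*2}$ is
non-trivial.
\end{lemma}
Proof. At a singular point of $E$ we have $4w_i^2=e^2$ for each $i$. Then
$e\neq0$ and $2w_i=\pm e$. Adding these equations gives $2=\pm1\pm1\pm1$ in $k$,
which is possible only in characteristic 3 or 5.

By (\ref{key}), the scheme $K=D=0$ is the scheme $w_1w_2w_3=D=0$. Hence $D$ cuts
out the divisor $2(P_1+P_2+P_3)$ on $E$. If the class of $D$ were trivial, then
$P_1+P_2+P_3$ would be linearly equivalent to a line section. The lines cut out
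a complete linear system on $E$, so the $P_i$ would be collinear. However, the
determinant of their coordinates is 2. \done

\medskip

Let $\alpha\in\Br(F)$ be the class of the conic $C$, and set
$\gamma=\alpha+\beta$.

\begin{lemma}\label{gamma}
We have $\gamma=(D,\,w_1w_2w_3K)$. The residue of $\gamma$ along $E$ is
non-zero, and its residue along every other irreducible curve in $\PP^2$ is
zero.
\end{lemma}
Proof. Write $\phi\simeq[\theta,\theta\delta]$ with $\theta\in F^*$. The class
of the conic defined by $[w_1,w_2,w_3]$ is $\beta$. By (\ref{split}) and fact
(B2) of the appendix,
$$\beta=(\delta,\theta e),\qquad\alpha=(\delta,\theta K).$$
Thus $\gamma=(\delta,eK)$.

Multiplying (\ref{key}) by $e$ gives $e^2D+4\delta=eK$. By (B1), it follows that
$(D\cdot eK,\ \delta\cdot eK)=0$. Since $(eK,eK)=0$, we obtain
$$\gamma=(eK,\ \delta\cdot eK)=(D,\ \delta\cdot eK)=(D,\,w_1w_2w_3K).$$

This symbol can have a non-zero residue only along the coordinate lines, the
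conic $D=0$, or the curve $E$. Along a coordinate line the residue is the class
of $D$, which is a square there. Along $D=0$ it is the class of $w_1w_2w_3K$,
which equals $(2w_1w_2w_3)^2$ there by (\ref{key}). Along $E$ it is the class of
$D$, which is non-trivial by Lemma \ref{cubic}. \done

\medskip

Proof of Theorem \ref{brauer}. Let $L=k(X_b)=F(C)$. By (B2), the kernel of
$\Br(F)\rightarrow\Br(L)$ is $\{0,\alpha\}$. The residue of $\beta$ along
$w_1=0$ is the class of $w_2/w_3$, so $\beta\neq0$. By Lemma \ref{gamma},
$\gamma\neq0$, so $\beta\neq\alpha$. Hence
$$\beta_L=\gamma_L\neq0.$$

By (B3), it remains to show that this class has zero residue at every discrete
valuation $v$ of $L$ which is trivial on $k$. The valuation ring of $v$
dominates the local ring of a point $\xi$ of the scheme $\PP^2$. There are three
cases.

(1) The point $\xi$ lies on no coordinate line. Then $w_1/w_2$ and $w_1/w_3$ are
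units at $v$, so $\beta_L$ has zero residue.

(2) The point $\xi$ does not lie on $E$. By Lemma \ref{gamma} and (B3), $\gamma$
extends to an element of $\Br(\PP^2-E)$. Thus $\gamma_L$ comes from the Brauer
group of the valuation ring, and has zero residue.

(3) The point $\xi$ lies on $E$ and on a coordinate line. Since $\beta$ and $K$
are symmetric in the $w_i$, we may assume that the line is $w_1=0$. On this line
$K=(w_2+w_3)(w_2-w_3)^2$, so $\xi$ is one of the closed points $(0:1:\pm1)$.
Therefore $w_2/w_3$ is a unit at $v$, and its image in the residue field is
$\pm1$, which is a square. Since $\beta=(w_1w_2,\,w_2w_3)$, the residue of
$\beta_L$ is zero. \done

\section{Irrationality}
\subsection{Reduction modulo a prime}
\begin{thm}\label{main}
Let $a_1,\ldots,a_8$ be integers with sum zero. Suppose that there is a prime
$\ell\geq7$ such that the image of $a$ in $\F_\ell^8$ is a non-zero multiple of
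a permutation of $b$. Then $\HH_a$ is unirational but not retract rational. In
particular, it is not stably rational.
\end{thm}

{\bf Remarks.} (1) The hypothesis holds for a set of vectors $a$ of positive
density.

(2) If no non-empty proper subset of the $a_j$ has sum zero, then $X_a$ is a
smooth complete intersection, and its Brauer group is zero. This is always the
case for polynomials. The Brauer class then exists only after reduction modulo
$\ell$.

(3) Our covers have six branch points. With five or fewer, the quotient of a
Hurwitz space by $PGL_2$ has dimension at most 2. Its unirational components are
then rational, by the theorems of L\"uroth and Castelnuovo.

\begin{cor}\label{examples}
(1) The Hurwitz space
$$H\big((50),\,(15,13,8,6,5,2,1),\,(4,1^{46}),\,
(2,1^{48}),\,(2,1^{48}),\,(2,1^{48})\big)$$
is irreducible and unirational, but not stably rational. It parametrizes covers
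with monodromy group $S_{50}$.

(2) Let $a=(1,2,6,8,-1,-2,-6,-8)$. Then $\HH_a$ parametrizes covers with
monodromy group $S_{17}$. Its model $X_a$ is unirational over $\Q$, but is not
stably rational over $\C$.
\end{cor}
Proof of Corollary \ref{examples}. For (1), take $a=(1,8,15,2,6,13,-50,5)$. Its
entries are distinct and have sum zero, and $a\equiv b$ modulo 7. The assertion
follows from Theorem \ref{main}, Corollary \ref{classical}, and Propositions
\ref{model} and \ref{monodromy}. The vector in (2) is a permutation of
$(1,8,-6,2,-1,-8,6,-2)$, which is also congruent to $b$ modulo 7. Now apply
Theorem \ref{main} and Propositions \ref{monodromy} and \ref{overQ}. \done

\paragraph{Example} The threefold $X_a$ in part (1) is the smooth Fano threefold
in $\PP^6$ with equations
$$z_1^m+2z_2^m+5z_3^m+6z_4^m+8z_5^m+13z_6^m+15z_7^m=0\qquad(m=1,2,3).$$
They say that the polynomial
$$(1-z_1t)(1-z_2t)^2(1-z_3t)^5(1-z_4t)^6(1-z_5t)^8(1-z_6t)^{13}(1-z_7t)^{15}$$
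is congruent to 1 modulo $t^4$.

\medskip

We will use the following case of the specialization theorem.

\begin{prop}\label{specialize}
(\cite[Proposition 1.8 and Th\'eor\`eme 1.14]{CTP}) Let $R$ be a discrete
valuation ring whose fraction field has characteristic 0 and whose residue field
is algebraically closed. Let ${\cal X}$ be a flat projective $R$-scheme with
geometrically integral fibers. Suppose that the special fiber $Y$ has a
projective resolution $\tilde Y\rightarrow Y$ whose fiber over each point
$y\in Y$ is a smooth variety which is rational over the residue field of $y$. If
the geometric generic fiber of ${\cal X}$ is retract rational, then
$\Br(\tilde Y)=0$.
\end{prop}

Proof of Theorem \ref{main}. Unirationality is Theorem \ref{unirational}. After
permuting the $a_j$, we may assume that $a$ is a non-zero multiple of $b$ modulo
$\ell$. Let $R$ be the ring of Witt vectors of $k=\overline{\F}_\ell$. Define
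${\cal X}\subset\PP^6_R$ by the equations $p_1=p_2=p_3=0$, with $z_8=0$.

The generic fiber of ${\cal X}$ is $X_a$, and the special fiber is the threefold
$X_b$ over $k$. By Proposition \ref{nodes}, both are geometrically integral of
dimension 3. Thus ${\cal X}$ is a relative complete intersection, and is flat
over $R$. The singular points of $X_b$ are ordinary double points. Hence each
fiber of $\tilde X_b\rightarrow X_b$ is either a point or a smooth quadric
surface over $k$.

By Theorem \ref{brauer}, $\Br(\tilde X_b)\neq0$. Proposition \ref{specialize}
shows that $X_a$ is not retract rational over an algebraic closure of the
fraction field of $R$. This field has characteristic 0 and the cardinality of
the continuum, so it is isomorphic to $\C$. Since $X_a$ is defined over $\Q$,
the complex variety $X_a$ is not retract rational. By Proposition \ref{model},
neither is $\HH_a$. \done

\subsection{General multiplicities}
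We do not know whether $\HH_a$ fails to be stably rational for almost all $a$.
The corresponding statement for rationality follows from the work of Beauville.

\begin{thm}\label{general}
There is a polynomial $\Phi$, not identically zero on the hyperplane
$\sum a_j=0$, such that $\HH_a$ is not rational whenever $\Phi(a)\neq0$.
\end{thm}
Proof. Let $B$ be the irreducible variety of vectors $a\in\C^8$ with sum zero,
such that no non-empty proper subset of the $a_j$ has sum zero. The $X_a$ form a
smooth family of Fano threefolds over $B$. Their intermediate Jacobians define a
map from $B$ to a moduli space of principally polarized abelian varieties, and
this map is algebraic (\cite{Bo}).

The products of Jacobians of curves form a closed subset of the moduli space
(\cite{Ho}). Let $B'\subset B$ be its inverse image. If $a\in B$ and $X_a$ is
rational, then $a\in B'$ by the criterion of Clemens and Griffiths \cite{CG}. On
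the other hand, Beauville \cite{Be} proved that the intermediate Jacobian of the
threefold
$$\sum z_j=\sum z_j^2=\sum z_j^3=0$$
in $\PP^6$ is neither a Jacobian nor a product of Jacobians. Hence
$(1,\ldots,1,-7)\notin B'$, and $B-B'$ is a non-empty open set in the
hyperplane. Take $\Phi$ to vanish on its complement, and apply Proposition
\ref{model}. \done

\section{Appendix}
\subsection{Singular points}
For $S\subset\{1,\ldots,8\}$, let $\one_S\in k^8$ be the characteristic vector
of $S$.

\begin{prop}\label{nodes}
Let $k$ be algebraically closed. Then $X_a$ is an integral complete intersection
of dimension 3. Its singular points are the points $[\one_S]$, where $S$ is a
non-empty proper subset with $\sum_{j\in S}a_j=0$. They are ordinary double
points.
\end{prop}
Proof. If $z$ has at least three distinct coordinates, then the Jacobian matrix
$(ma_jz_j^{m-1})$ of $p_1,p_2,p_3$ has rank 3. Thus $X_a$ is smooth of dimension
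3 at such a point. Any other point of $X_a$ has the form $[\one_S]$, and the
equations then say that $\sum_{j\in S}a_j=0$. Since the $a_j$ are non-zero, both
$S$ and its complement have at least two elements.

Choose $i\in S$ and $i'\notin S$. A point near $[\one_S]$ has a unique
representative $z=\one_S+y$ with $y_i=y_{i'}=0$. The other six $y_j$ serve as
affine coordinates. Set
$$s_m=\sum_{j\in S}a_jy_j^m,\qquad t_m=\sum_{j\notin S}a_jy_j^m.$$
The ideal of $X_a$ is generated by the functions $\sum_ja_jG(z_j)$, where $G$
runs through any basis of the span of $x,x^2,x^3$. Take the basis
$$x^2(x-1),\qquad x(x-1)^2,\qquad 3x^2-2x^3.$$
The terms of lowest degree in the corresponding generators are
$$s_1,\qquad t_1,\qquad 3(t_2-s_2).$$
The linear forms $s_1$ and $t_1$ are independent, so the first two generators
define a fourfold which is smooth at the origin.

The space $\{y\in k^S:\ y_i=0,\ s_1=0\}$ is isomorphic to $\one_S^\perp/k\one_S$,
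where the orthogonal complement is taken in $k^S$. Hence $s_2$ is non-degenerate
on it. The same argument applies to $t_2$. Therefore $t_2-s_2$ is non-degenerate
on the tangent space to the fourfold, and $[\one_S]$ is an ordinary double
point.

It follows that $X_a$ is a complete intersection of dimension 3 with isolated
singularities. It is thus connected and normal, and hence integral. \done

\subsection{Brauer groups}
We list the standard facts that we have used (see \cite{CTS}). Let $k$ be
algebraically closed and let $F$ be a field containing $k$. In particular, $-1$
is a square in $F$.\\

(B1) The quaternion symbol $(A,B)\in\Br(F)$ is symmetric and bimultiplicative on
$F^*/F^{*2}$, and $(A,A)=0$. If $A$, $B$ and $S=A+B$ are non-zero, then
$(AS,BS)=0$. This is the Steinberg relation for $A/S$ and $B/S$.\\

(B2) The class of the conic defined by $[A_1,A_2,A_3]$ is $(A_1A_2,A_1A_3)$. It
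depends only on the conic $C$. By Witt's theorem, it generates the kernel of
$\Br(F)\rightarrow\Br(F(C))$.\\

(B3) Let $v$ be a discrete valuation of $F$ which is trivial on $k$. The residue
of $(A,B)$ at $v$ is the class of $A^{v(B)}B^{-v(A)}$ modulo squares in the
residue field. A class which comes from the Brauer group of the valuation ring
has zero residue. If $U$ is a smooth variety over $k$, then $\Br(U)$ injects
into $\Br(k(U))$. By purity, a class of order 2 lies in $\Br(U)$ if and only if
its residue along every prime divisor of $U$ is zero.

\end{document}
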